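\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oT}{\overline{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
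\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Limits of Bethe subalgebras in Yangians and wonderful models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary complex simple Lie algebra $\fg$ we classify the limits of the Bethe subalgebras $B(C)\subset Y(\fg)$, where $C$ is a regular element of a maximal torus. They are parameterized by the minimal wonderful model of the toric root arrangement, as conjectured by Ilin and Rybnikov. Each of them is the product of a Bethe subalgebra for a Levi subalgebra and a limit shift of argument subalgebra, and is free and maximal commutative. Next, we let $C$ run over all regular elements of the adjoint group $G$. We prove that the space of limits maps onto the wonderful compactification $\oG$ and find exactly where this map is an isomorphism. Finally, we show that for $\fsl_N$ with large $N$ this space is not Noetherian, so it is not a resolution of $\oG$ of finite type.
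\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limit Bethe subalgebras}
Fix a complex simple Lie algebra $\fg$ of rank $n$, with adjoint group $G$ and maximal torus $T$. Every $C\in G$ determines a commutative subalgebra $B(C)$ of the Yangian $Y(\fg)$, its Bethe subalgebra. For regular $C$ it is a polynomial algebra with $n$ generators in each positive degree \cite{ir2}. Taking the closure of this family in the Grassmannians of the filtered components of $Y(\fg)$, one gets a pro-algebraic variety $Z=\varprojlim Z_r$. Its points $z$ carry the \emph{limit subalgebras} $B(z)$.

In \cite{ir2} Ilin and Rybnikov also attach a commutative subalgebra $B(X)$ to each point $X$ of the wonderful compactification $\oG$. Their main result \cite[Theorem 5.7]{ir2} applies to an open part of each stratum, and to all points of the closure $\oT$ of $T$. It identifies $B(X)$ with a Bethe subalgebra in the Yangian of a Levi subalgebra. If the parameter of the latter is regular, it says moreover that $B(X)$ is the only limit subalgebra over $X$. Here we describe all limit subalgebras over every point of $\oT$ that arise from $T^{reg}$, and we find all points of $\oG$ over which the limit is unique.

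\subsection{The maximal torus}
Let $\pi:\cM\to\oT$ be the minimal De Concini--Gaiffi model of the arrangement of hypersurfaces $e^\alpha=1$. Let $\fm\subset\fg$ be the centralizer of $X\in\oT$. The fiber $\pi^{-1}(X)$ is the De Concini--Procesi model for the roots of $\fm$, so its points $p$ parameterize the limit shift of argument subalgebras $\cA_p\subset U(\fm)$, see \cite{hkrw}. We write $ZU(\fm)$ for the center of $U(\fm)$.

\begin{thmA}
The closure of $T^{reg}$ in $Z$ is isomorphic to $\cM$. The subalgebra attached to a point $p\in\pi^{-1}(X)$ is
$$B(p)=B(X)\otimes_{ZU(\fm)}\cA_p .$$
It is a polynomial algebra with $n$ generators in each positive degree, and it is maximal commutative in $Y(\fg)$. Different points of $\cM$ give different subalgebras.
\end{thmA}

In type $A$, where $\cM$ is a moduli space of stable rational curves, the limits were classified in \cite{ir1} by means of the Olshanski centralizer construction. The identification of the parameter space with $\cM$ in all types is conjectured in \cite{ir1} and again in \cite{ir4}. The latter paper announces a proof as future work, which to our knowledge has not appeared.

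The closest results in general type are the following. Maximality of $B(C)$ for $C\in T^{reg}$ is due to Ilin \cite{il}. The product formula is proved in \cite[Theorem B]{ir3} for limits along the curves $C_0\exp(\varepsilon\eta)$ with $C_0\in T$ and very general $\eta$. The quadratic components of Bethe subalgebras extend to $\cM$ by \cite{ir4}, see also Peters \cite{pe}. The resulting map to a Grassmannian is shown in \cite{ir4} to be finite, and injective in the classical types.

\subsection{The whole group}
Let $\tilde Z$ be the closure of $G^{reg}$ in $Z\times\oG$. Conjecture 5.9 of \cite{ir2} has two parts: $\tilde Z\to Z$ is an isomorphism, and $\tilde Z\to\oG$ is proper and birational. Together they would make $Z$ a resolution of $\oG$. We prove the first part.

\begin{thmB}
The projection $\tilde Z\to Z$ is an isomorphism, and for large $r$ we get projective birational morphisms $Z_r\to\oG$. The fiber of $Z$ over $X\in\oG$ is a single point if and only if the centralizer of $X$ in $\fg$ has dimension $n$. In that case the limit subalgebra is $B(X)$, and it is a polynomial algebra.
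\end{thmB}

Thus the second part holds at every large finite level. For $Z$ itself it fails, if properness is understood to include being of finite type.

\begin{thmC}
For $\fg=\fsl_N$ with $N\ge518$ the space $Z$ is not Noetherian. In particular, the tower $Z_r$ does not stabilize.
\end{thmC}

We have not tried to optimize the bound on $N$.

\subsection{Slices and Hartogs' theorem}
The main step in the proof of Theorem A is to extend the family to $\cM$. Near a given point of $\cM$ we construct a slice in $G_1[[t^{-1}]]$ such that $\gr B(C)$ restricts isomorphically onto the functions on it. We check that this persists at general points of the boundary divisors. Hartogs' theorem then handles all deeper strata at once, directly in the Yangian. The slice is a current algebra version of the space $e+\fb_-$ used by Tarasov \cite{ta} and Kostant \cite{k2} for shift of argument subalgebras.

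\subsection{Organization of the paper}
Section 2 contains the preliminaries, and Section 3 proves Theorem B. In Section 4 we compute the centralizer of $B(X)$ for $X\in\oT$ and the simplest limits. The slice is constructed in Section 5. Theorems A and C are proved in Sections 6 and 7.

\section{Bethe subalgebras}

\subsection{Notation}
We write $\tilde G$ and $\tilde T$ for the simply connected group and its torus, $\fh$ for the Cartan subalgebra, $\Phi\supset\Phi^+\supset\Delta$ for the roots, the positive roots and the simple roots, and $W$ for the Weyl group. We fix an invariant form on $\fg$, with Casimir tensor $\Omega$, and root vectors with $(e_\alpha,e_{-\alpha})=1$. If $\fm\supset\fh$ is a reductive subalgebra, $y_\fm$ is the orthogonal projection of $y\in\fg$ to $\fm$.

Put $Y=Y(\fg)\supset U(\fg)$. Let $V_i=V(\omega_i,0)$ be the fundamental $Y$-modules and $T^i(u)\in\End V_i\otimes Y[[u^{-1}]]$ the corresponding $T$-matrices. As a $\fg$-module, $V_i$ is the sum of $V_{\omega_i}$ and of modules with smaller highest weights. For $A\in\End V_i$ we denote by $A^0\in\End V_{\omega_i}$ the corresponding diagonal block, and we put
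$$\tr AT^i(u)=\sum_{r\ge0}\tau_A^{(r)}u^{-r},\qquad \sigma_A(g)=\tr_{V_i}(Ag)\quad(g\in\tilde G).$$
The maps $A\mapsto\tau_A^{(r)}$ are $G$-equivariant.

\subsection{The classical limit}
Put $s=t^{-1}$, and let $\cO=\bigoplus\cO_r$ be the coordinate ring of the congruence subgroup $G_1[[s]]$, graded by dilations of $s$. A germ $f$ of a holomorphic function at $1\in\tilde G$ defines elements $f^{(r)}\in\cO_r$ by $f(g(s))=\sum f^{(r)}(g)s^r$. We call them the coefficients of $f$.

We use the following facts from \cite[Section 2]{ir2}. The Yangian has a $G$-stable filtration by finite-dimensional subspaces $Y^{(r)}$, with $\gr Y=\cO$. The element $\tau_A^{(r)}$ lies in $Y^{(r)}$, and its image in $\cO_r$ is $\sigma_A^{(r)}$. The commutator induces a Poisson bracket of degree $-1$, given by
\begin{equation}\label{bracket}
(u-v)\sum_{k,l}\{\sigma_A^{(k)},\sigma_{A'}^{(l)}\}u^{-k}v^{-l}
=\tr\big([A\otimes A',\Omega]\;g(u^{-1})\otimes g(v^{-1})\big).
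\end{equation}

Write $g(s)=\exp(x_1s+x_2s^2+\cdots)$ and put $y[k]=(y,x_{k+1})$ for $y\in\fg$ and $k\ge0$. Then $\cO$ is the polynomial ring in the variables $y[k]$. By \eqref{bracket} the bracket vanishes at the origin, and its linear part is, up to an overall sign,
$$\{y[k],y'[l]\}_{lin}=[y,y'][k+l].$$
We identify $\gr U(\fm)=S(\fm)$ with the ring of polynomials in $x_{1,\fm}$.

\subsection{The wonderful compactification}
The variety $\oG$ is the closure of $G$ in $\prod_i\bp(\End V_i)$. It is smooth, see \cite{ej} and \cite[Section 5]{ir2}. For $X\in\oG$ we choose representatives $X_i\in\End V_i$. The blocks $X_i^0$ are nonzero and define a closed embedding
\begin{equation}\label{emb}
\oG\hookrightarrow\prod_i\bp(\End V_{\omega_i}).
\end{equation}
A subset $I\subset\Delta$ gives a decomposition $\fg=\fu_I^-\oplus\fl_I\oplus\fu_I$. Let $\pr_I$ act on each $V_i$ as the projector onto the sum of the weight spaces with weights in $\omega_i-\bz_{\ge0}I$. The points $\pr_I$ represent the $G\times G$-orbits in $\oG$.

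Equip $\fd=\fg\oplus\fg$ with the difference of the invariant forms of the summands, and put
$$\fd_X=\{(x,y)\in\fd\mid xX_i^0=X_i^0y\ \text{for all }i\},\qquad \fz_X=\{x\in\fg\mid(x,x)\in\fd_X\}.$$
We call $\fz_X$ the centralizer of $X$. The next lemma is standard, cf.\ \cite{el}.

\begin{lem}\label{lagr}
The subspace $\fd_X$ is Lagrangian, and $xX_i=X_iy$ for $(x,y)\in\fd_X$. If $A\in\End V_{\omega_j}$ satisfies $xA=Ay$ for all $(x,y)\in\fd_X$, then $A\in\bc X_j^0$.
\end{lem}

\begin{proof}
We may take $X=\pr_I$. The pairs $(l+u,l+u^-)$ with $l\in\fl_I$, $u\in\fu_I$, $u^-\in\fu_I^-$ form a Lagrangian subspace and satisfy $x\pr_I=\pr_Iy$ on every $V_i$. Modulo this subspace, an element of $\fd_X$ has $x\in\fl_I\oplus\fu_I^-$ and $y\in\fu_I$. Multiplying $x\pr_I=\pr_Iy$ by $\pr_I$ on the right, we see that both sides vanish on every $V_{\omega_i}$. So $x$ kills all highest vectors, which forces $x\in\fl_I$. Since $\fl_I$ acts faithfully on $\bigoplus_i\pr_IV_{\omega_i}$, we get $x=0$. Likewise $y\in\fu_I$ kills the lowest vectors of all $V_{\omega_i}^*$, so $y=0$.

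The condition on $A$ now says that $A$ comes from an $\fl_I$-homomorphism $V_{\omega_j}/\fu_I^-V_{\omega_j}\to V_{\omega_j}^{\fu_I}$. Both modules are irreducible, so Schur's lemma applies.
\end{proof}

\subsection{Bethe subalgebras and their limits}
For $X\in\oG$ the algebra $B(X)\subset Y$ is generated by all $\tau_{X_i}^{(r)}$. It is commutative \cite[Section 5]{ir2} and commutes with $\fz_X$. Let $\bar B(X)\subset\gr B(X)$ be the algebra generated by all $\sigma_{X_i}^{(r)}$. For $C\in G^{reg}$ these generators, with $r\ge1$, are algebraically independent \cite[Section 4]{ir2}. Hence $\gr B(C)=\bar B(C)$ has the Poincar\'e series
\begin{equation}\label{series}
\prod_{r\ge1}(1-q^r)^{-n}.
\end{equation}

The subspaces $B(C)\cap Y^{(k)}$, $k\le r$, define a map from $G^{reg}$ to a product of Grassmannians. Let $Z_r$ and $Z_r(T)$ be the closures of the images of $G^{reg}$ and $T^{reg}$, and let $\tilde Z_r$ be the closure of $G^{reg}$ in $Z_r\times\oG$. Then $Z=\varprojlim Z_r$ and $\tilde Z=\varprojlim\tilde Z_r$. A point $z\in Z$ is a chain of subspaces $B^{(r)}(z)\subset Y^{(r)}$, whose union $B(z)$ is a commutative subalgebra. By continuity, on $\tilde Z_r$ we have
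\begin{equation}\label{incl}
\tau_{X_i}^{(k)}\in B^{(r)}(z)\qquad\text{for all } i \text{ and all } k\le r.
\end{equation}

\subsection{The closure of the torus}\label{torus}
The closure $\oT\subset\oG$ is the smooth toric variety of the fan of Weyl chambers, and each root defines a morphism $e^\alpha:\oT\to\bp^1$. For $X\in\oT$ put
$$\Phi_X=\{\alpha\in\Phi\mid e^\alpha(X)=1\}.$$
Let $\oT^{reg}$ be the open set where $\Phi_X$ is empty. Up to the action of $W$ we have $X=c\pr_I$ with $c\in\tilde T$. By the proof of Lemma \ref{lagr}, $\fm:=\fz_X$ is then the centralizer of $c$ in $\fl_I$. It is reductive, with root system $\Phi_X$. Let $W_\fm$ be its Weyl group, and let $P=(P_1,\dots,P_n)$ be homogeneous free generators of $\bc[\fm]^\fm$, of degrees $d_1,\dots,d_n$.

\begin{lem}\label{coord}
For $X\in\oT$ and small $y\in\fm$ we have $\sigma_{X_i}(e^y)=F_i(P(y))$, where $F=(F_1,\dots,F_n)$ is biholomorphic near $0\in\bc^n$.
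\end{lem}

\begin{proof}
Let $X=c\pr_I$, and let $\psi_i$ be the character of the $\fl_I$-module $\pr_IV_i$. Its highest term is $e^{\omega_i}$, and $\psi_j=e^{\omega_j}$ for $j\notin I$. By triangularity with respect to orbit sums,
$$\bc[\tilde T]^{W_I}=\bc[\psi_i,\ \psi_j^{\pm1}\mid i\in I,\ j\notin I].$$
The Levi subgroup of $\tilde G$ has simply connected derived group. By Steinberg's connectedness theorem, the stabilizer of $c$ in $W_I$ is therefore $W_\fm$. So the functions $\sigma_{X_i}(e^h)=\psi_i(ce^h)$ are local coordinates on $\fh/W_\fm$ at $0$. Finally, $\sigma_{X_i}(e^y)$ is $\fm$-invariant, so it is determined by its restriction to $\fh$.
\end{proof}

\section{The morphism to the wonderful compactification}

\subsection{Recovering the parameter}
We show that a commutative subalgebra contains $B(X)$ for at most one $X$. The following linear version of this fact also controls the scheme structure.

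\begin{lem}\label{recover}
There is $r_0\ge2$ with the following property. Let $X\in\oG$ and $A\in\End V_j$. If $[\tau_{X_i}^{(k)},\tau_A^{(l)}]=0$ for all $i$ and all $k,l\le r_0$, then $A^0\in\bc X_j^0$.
\end{lem}

\begin{proof}
The map $f\mapsto f(g(u^{-1}),g(v^{-1}))$ from $\bc[\tilde G\times\tilde G]$ to $\cO[[u^{-1},v^{-1}]]$ is injective. Indeed, for $g(s)=\exp(x_1s+x_2s^2)$ and fixed $u\ne v$, the pairs $(g(u^{-1}),g(v^{-1}))$ fill a neighborhood of the identity. The matrix coefficients of the modules $V_i\boxtimes V_j$ span a finite-dimensional space. For large $r_0$ the map stays injective on this space after we discard all terms of degree $\ge r_0$ in $u^{-1}$ or in $v^{-1}$.

The remaining terms on the left of \eqref{bracket} involve only $k,l\le r_0$. So the function $\tr([X_i\otimes A,\Omega]\,g\otimes g')$ vanishes on $\tilde G\times\tilde G$. Its isotypic component of type $V_{\omega_i}\boxtimes V_{\omega_j}$ gives $[X_i^0\otimes A^0,\Omega]=0$.

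Define linear maps on $\fd$ by $a_i(x,y)=xX_i^0-X_i^0y$ and $b(x,y)=xA^0-A^0y$. The last identity says that $a_i\otimes b$ kills the Casimir tensor of $\fd$. Equivalently, $b$ vanishes on $(\ker a_i)^\perp$. The sum of these spaces over $i$ is $\fd_X^\perp=\fd_X$, and we conclude by Lemma \ref{lagr}.
\end{proof}

\begin{thm}\label{morphism}
For $r\ge r_0$ the projection $\tilde Z_r\to Z_r$ is an isomorphism. Hence $\tilde Z\simeq Z$, and the inclusion of $G^{reg}$ extends to a projective birational morphism $Z_r\to\oG$.
\end{thm}

\begin{proof}
Let $(z,X)\in\tilde Z_r$. Let $N_j$ be the space of all $A\in\End V_j$ such that $\tau_A^{(k)}\in B^{(r)}(z)$ for $k\le r$. By \eqref{incl}, the scheme-theoretic fiber over $z$ lies in $\oG\cap\prod_j\bp(N_j)$. The elements of $B^{(r)}(z)$ commute, so by Lemma \ref{recover} the map $A\mapsto A^0$ has rank one on $N_j$. Thus the closed embedding \eqref{emb} is constant on the fiber, which is therefore a reduced point. A proper morphism with such fibers is a closed embedding. Ours is also surjective, and $Z_r$ is reduced.
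\end{proof}

\subsection{Regular points}
Define $\nabla_i(X)\in\fg$ by $(\nabla_i(X),y)=\tr(X_iy)$, and put $\nu(X)=\nabla_1(X)\wedge\dots\wedge\nabla_n(X)$. This is a section of $\Lambda^n\fg$ twisted by a line bundle on $\oG$. We have $\nabla_i(X)\in\fz_X$ for $X\in G$, and hence for all $X$ by continuity.

\begin{thm}\label{regular}
For $X\in\oG$ the following are equivalent:
\begin{enumerate}
\item $\dim\fz_X=n$;
\item $\nu(X)\ne0$;
\item exactly one point $z\in Z$ lies over $X$.
\end{enumerate}
If they hold, then $Z_r\to\oG$ is an isomorphism over a neighborhood of $X$ for all $r\ge r_0$, and $B(z)=B(X)$ is freely generated by the $\tau_{X_i}^{(k)}$, $k\ge1$.
\end{thm}

\begin{proof}
First we check that (1) and (2) hold outside codimension two. On $G$, the irregular elements have codimension three, and the differentials of the fundamental characters are independent at regular elements \cite{st}. The characters of the $V_i$ generate the same ring as the fundamental ones. Further, each boundary divisor meets $\oT^{reg}$. There $\fz_X=\fh$, and (2) holds by Lemma \ref{coord}.

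To compare (1) and (2) we adapt Kostant's argument from \cite{k1}. The spaces $\fd_X$ form a vector bundle. The map $\mu_X:\fd_X\to\fg$, $(x,y)\mapsto x-y$, has kernel $\fz_X$. Its image is $\fz_X^\perp$, since $\fd_X$ is Lagrangian. After trivializing determinants locally, $\Lambda^{\dim\fg-n}\mu_X$ becomes a section of $\Lambda^n\fd_X\otimes\Lambda^n\fg$. This section vanishes exactly where (1) fails, and elsewhere it spans $\Lambda^n\fz_X\otimes\Lambda^n\fz_X$. So outside codimension two it equals $\nu\otimes\nu$ times an invertible function. This function extends to an invertible one, which proves that (1) and (2) are equivalent.

On the open set where (2) holds, the linear parts $\nabla_i(X)[k-1]$ of the $\sigma_{X_i}^{(k)}$ are linearly independent. So the monomials of degree at most $r$ in the $\tau_{X_i}^{(k)}$ form a basis of $B(X)\cap Y^{(r)}$. This extends the map $G^{reg}\to Z_r$ to that open set, and gives (3) together with the last assertion.

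Suppose (3) holds. The maps $Z\to Z_r$ are onto, so the fiber of $Z_{r_0}$ over $X$ is a point. By Zariski's main theorem $Z_{r_0}\to\oG$ is an isomorphism near $X$. So the $n$-plane spanned by the $\nabla_i$, which is the degree one part of the Bethe subalgebra, extends regularly to $X$. Hence near $X$ the section $\nu$ is a function times a nowhere vanishing section. The zeros of this function have codimension at least two, so there are none.
\end{proof}

Theorems \ref{morphism} and \ref{regular} together give Theorem B.

\begin{rem}
Condition (1) is the usual regularity condition in the Vinberg monoid, where its relation to the Steinberg map has been studied, see \cite{chi}. It covers points which are not generic in the sense of \cite{ir2}, such as the nilpotent matrices in $\overline{PGL_2}=\bp^3$.
\end{rem}

\section{Centralizers of Bethe subalgebras}

In this section $X\in\oT$ is fixed, and $\fm$, $P_l$, $d_l$ are as in \ref{torus}.

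\begin{lem}\label{xi}
There is a holomorphic germ $\xi:(\tilde G,1)\to(\fm,0)$ with $\xi(e^y)=y_\fm+O(y^2)$ such that $\bar B(X)$ is generated by the coefficients of the germs $f_l=P_l\circ\xi$.
\end{lem}

\begin{proof}
Let $X=c\pr_I$. Write $e^y=u^-g_Iu$ according to $\fg=\fu_I^-\oplus\fl_I\oplus\fu_I$. Since $\pr_Iu^-=\pr_I$ and $uX=X$, we have $\sigma_{X_i}(e^y)=\sigma_{X_i}(g_I)$. The operator $\Ad c-1$ is invertible on $\fl_I\cap\fm^\perp$. By the inverse function theorem $cg_I=e^kce^\xi e^{-k}$ for unique small $k\in\fl_I\cap\fm^\perp$ and $\xi\in\fm$, and $\xi=y_\fm+O(y^2)$. Lemma \ref{coord} gives $\sigma_{X_i}=F_i(f_1,\dots,f_n)$. A biholomorphic substitution does not change the algebra generated by the coefficients.
\end{proof}

For a nonzero $F\in\cO$ let $\ini F$ be its component of lowest polynomial degree in the variables $y[k]$. Let $P_l^{(r)}$ be the coefficient of $s^r$ in $P_l(x_{1,\fm}s+x_{2,\fm}s^2+\cdots)$. Then $f_l^{(r)}=0$ for $r<d_l$, $f_l^{(d_l)}=P_l\in S(\fm)$, and $\ini f_l^{(r)}=P_l^{(r)}$ for $r>d_l$. Put
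$$N_0=S(\fm)[P_l^{(r)}\mid r>d_l],\qquad \Gamma=(x_{1,\fm},x_{2,\fm}).$$
The idea of using the single element $\Gamma$ comes from \cite{r3} and \cite{ir3}.

\begin{lem}\label{gamma}
The elements $P_l^{(r)}$, $r>d_l$, are algebraically independent over $S(\fm)$. The centralizer of $\Gamma$ in $(\cO,\{\,,\}_{lin})$ is $N_0$.
\end{lem}

\begin{proof}
For $k\ge1$ we have
\begin{equation}\label{triang}
P_l^{(d_l+k)}=(\nabla P_l(x_{1,\fm}),x_{k+1})+(\text{a polynomial in }x_1,\dots,x_k).
\end{equation}
At a regular element of $\fm$ the gradients $\nabla P_l$ form a basis of its centralizer \cite{k1}. So for regular $x_{1,\fm}$ the $P_l^{(r)}$, $r>d_l$, take arbitrary prescribed values. This proves the first assertion.

The algebra $\bar B(X)$ Poisson commutes with itself and with $S(\fm)$. It contains $(\xi,\xi)^{(3)}$, whose lowest term is $2\Gamma$. Passing to lowest terms, we see that $N_0$ commutes with $\Gamma$.

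Conversely, let $\{\Gamma,F\}_{lin}=0$. Let $\delta\in S(\fm)$ be the discriminant of $\fg$ evaluated at $x_{1,\fm}$. Where $\delta\ne0$, the centralizer of $x_{1,\fm}$ in $\fg$ is a Cartan subalgebra of $\fm$. By \eqref{triang} there is a unique sequence $x'=(x_1',x_2',\dots)$ in this Cartan subalgebra at which all elements of $N_0$ take the same values as at $x$. The Gram matrix of the $\nabla P_l(x_{1,\fm})$ is invertible where $\delta\ne0$, so the coordinates of $x'$ lie in $N_0[\delta^{-1}]$. Put $F'(x)=F(x')$. Then $F'\in N_0[\delta^{-1}]$, and we claim that $F=F'$.

Using the adjoint group of $\fm$, it suffices to check this on the affine space $x_{1,\fm}=h$, where $h\in\fh$ is regular in $\fg$. The coordinates on this space are the Cartan variables $\fh[k]$, $k\ge1$, and the root variables $e_\alpha[k]$. Here $k\ge1$ for $\alpha\in\Phi_X$ and $k\ge0$ for the other roots. The derivation $D=\{\Gamma,\cdot\}_{lin}$ kills $S(\fm)$, so it acts on functions on this space. Explicitly,
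$$D\,y[k]=[h,y][k+1]+\sum_ay^a[1]\cdot[y_a,y][k],$$
where $y_a$ and $y^a$ are dual bases of $\fm$.

We see that $D$ does not lower the degree in the root variables. Its degree-preserving part $D_0$ kills the Cartan variables. It sends $e_\alpha[k]$ to $\alpha(h)e_\alpha[k+1]$ plus a combination of the $e_\alpha[j]$, $j\le k$, with coefficients depending on the Cartan variables. Suppose a polynomial $Q$ involves root variables, and choose one of them, $e_\alpha[k]$, with maximal $k$. The coefficient of $e_\alpha[k+1]$ in $D_0Q$ is $\alpha(h)\,\partial Q/\partial e_\alpha[k]\ne0$. Now $F-F'$ is killed by $D$ and vanishes when all root variables do. If it were nonzero, its component of lowest degree in the root variables would be such a $Q$ with $D_0Q=0$. This proves the claim.

It remains to remove the denominator. Let $\delta'\in S(\fm)$ be irreducible, and let $F''\in\cO$ satisfy $\delta'F''\in N_0$. The irregular elements of $\fm$ have codimension at least three. By the first paragraph, $\delta'F''$ therefore vanishes on a dense subset of the hypersurface $\delta'=0$ in $\operatorname{Spec}N_0$. Hence $F''\in N_0$. Removing the factors of the denominator one at a time gives $F\in N_0$.
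\end{proof}

Choose lifts in $B(X)\cap Y^{(r)}$ of the elements $f_l^{(r)}$ with $r>d_l$, and let $B'(X)$ be the algebra they generate.

\begin{thm}\label{centralizer}
The centralizer of $B(X)$ in $Y$ is $U(\fm)\otimes B'(X)$. Its associated graded algebra is the polynomial ring $S(\fm)[f_l^{(r)}\mid r>d_l]$. Moreover, $B(X)=ZU(\fm)\otimes B'(X)$.
\end{thm}

\begin{proof}
By Lemma \ref{gamma}, $N=S(\fm)[f_l^{(r)}\mid r>d_l]$ is a polynomial ring, and its lowest terms span $N_0$. So $U(\fm)\otimes B'(X)$ embeds in the centralizer and has associated graded algebra $N$. If $F$ lies in the Poisson centralizer of $\bar B(X)$, then $\{\Gamma,\ini F\}_{lin}=0$, so $\ini F\in N_0$. Comparing dimensions in each $\cO_r$, we find that this Poisson centralizer is $N$. The first two assertions follow.

The algebra $B(X)$ lies in the center of its centralizer, which is $ZU(\fm)\otimes B'(X)$. The associated graded algebra of this center is $\bar B(X)\subset\gr B(X)$, so the two algebras coincide.
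\end{proof}

\subsection{The quadratic part}\label{quadratic}
Put
$$\theta_\alpha=2\,\frac{e^\alpha-1}{e^\alpha+1},\qquad \kappa_\alpha=e_\alpha[0]e_{-\alpha}[0],\qquad
q_h=h[1]+\sum_{\alpha\in\Phi^+}\frac{\alpha(h)}{\theta_\alpha}\kappa_\alpha\quad(h\in\fh).$$
The summands do not change when $\alpha$ is replaced by $-\alpha$, and $1/\theta_\alpha$ is regular on $\oT$ away from $e^\alpha=1$. We recall, cf.\ \cite{il}, that for $C\in T^{reg}$
\begin{equation}\label{quad}
\bar B(C)_1=\fh,\qquad\bar B(C)_2=S^2\fh\oplus\{q_h(C)\mid h\in\fh\}.
\end{equation}
To see this, apply Lemma \ref{xi} to $C$. The germ $\xi$ is $T$-invariant, and $\xi(e^y)=y$ for $y\in\fh$. So its quadratic term is a sum over the positive roots and can be computed in $SL_2$. For $C=\diag(a,a^{-1})$ and $y=bE_{12}+b'E_{21}$, the equation $\tr Ce^y=\tr Ce^\xi$ gives $\xi=\frac12\frac{a^2+1}{a^2-1}\,[bE_{12},b'E_{21}]+O(y^3)$. Thus $(h,\xi)^{(2)}=q_h(C)$.

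By Theorem \ref{regular} and continuity, \eqref{quad} holds on $\oT^{reg}$. Since $(Y^{(1)})^T=\bc\oplus\fh$, the space $B(C)\cap Y^{(2)}$ is the full preimage of $\bar B(C)_2$ in $(Y^{(2)})^T$.

\subsection{Shift of argument subalgebras}\label{shift}
Let $\eta\in\fh$ be regular in $\fm$. We need three known facts.

First, the coefficients of $s,\dots,s^{d_l}$ in $P_l(\eta+sx)$, $l=1,\dots,n$, freely generate the Mishchenko--Fomenko algebra $A_\eta\subset S(\fm)$. Its linear part is $\fh$. Its quadratic part is spanned by $S^2\fh$ and the elements $\sum_{\alpha\in\Phi_X\cap\Phi^+}\frac{\alpha(h)}{\alpha(\eta)}\kappa_\alpha$ with $h\in\fh$.

Second, there is a commutative subalgebra $\cA_\eta\subset U(\fm)$ with $\gr\cA_\eta=A_\eta$, see \cite{r2,fft}.

Third, for $\eta$ outside a countable union of proper closed subsets, $A_\eta$ is the Poisson centralizer in $S(\fm)$ of its quadratic part \cite[Theorem 1]{r1}. We call such $\eta$ \emph{generic} for $X$. For them $\cA_\eta$ is the centralizer of $\cA_\eta\cap Y^{(2)}$ in $U(\fm)$.

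For $X\in T$ the next proposition is \cite[Theorem B]{ir3}.

\begin{prop}\label{first}
Let $\eta$ be generic for $X\in\oT$, and let $z\in Z$ be the limit of the points $Xe^{\varepsilon\eta}\in\oT^{reg}$ as $\varepsilon\to0$. Then $B(z)=B(X)\cA_\eta$, and $B^{(r)}(z)=B(z)\cap Y^{(r)}$ for all $r$.
\end{prop}

\begin{proof}
The element $\varepsilon q_h(Xe^{\varepsilon\eta})$ tends to $\sum_{\alpha\in\Phi_X\cap\Phi^+}\frac{\alpha(h)}{\alpha(\eta)}\kappa_\alpha$. By \ref{quadratic}, the algebra $B(z)$ contains $\cA_\eta\cap Y^{(2)}$. It contains $B(X)$ by \eqref{incl}. Being commutative, it lies in $\cA_\eta\otimes B'(X)=B(X)\cA_\eta$ by Theorem \ref{centralizer}. The last algebra has the Poincar\'e series \eqref{series}. So its intersection with $Y^{(r)}$ has the same dimension as its subspace $B^{(r)}(z)$.
\end{proof}

\section{The slice}

\subsection{Definition}
We keep $X$ and $\fm$, and choose an arbitrary base $\Pi$ of $\Phi_X$. It determines opposite Borel subalgebras $\fb,\fb_-\subset\fm$, a principal triple $(e,2\rho^\vee,e^-)$, and the principal grading $\fm=\bigoplus\fm_j$. Put
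$$\Sigma=s(e+\fb_-)+s^2\fm^{e^-}[[s]]\ \subset\ s\fm[[s]].$$
The action $x(s)\mapsto\Ad(a^{-\rho^\vee})x(as)$ of $\bc^*$ preserves $\Sigma$, fixes $se$, and has weight $k+j$ on $s^k\fm_{-j}$. For each $r\ge1$ we have
$$\dim\fm_{1-r}+\sum_{j\le r-2}\dim\fm_{-j}^{e^-}=n.$$
So $\bc[\Sigma]$ is a graded polynomial ring with the Poincar\'e series \eqref{series}. On $\fh$-invariant functions on $s\fm[[s]]$, graded by dilations of $s$, restriction to $\Sigma$ preserves degrees.

For $\chi\in\fh$ let $\mathcal G_\chi$ be the algebra of functions on $s\fm[[s]]$ generated by the coefficients of all $P_l(\chi+x(s))$. The first step of the following proof is close to the computations of Shuvalov \cite{sh} and Tarasov \cite{ta}.

\begin{lem}\label{slice}
Suppose that the centralizer $\fk$ of $\chi$ in $\fm$ is a standard Levi subalgebra with respect to $\Pi$. Let $\eta\in\fh$ be regular in $\fk$, and let $A_\eta\subset S(\fk)$ be the Mishchenko--Fomenko algebra of $\fk$, regarded as functions of $x_{1,\fk}$. Then the restriction map $\mathcal G_\chi A_\eta\to\bc[\Sigma]$ is onto. If $\fk=\fm$, then $A_\eta$ maps onto $\bc[e+\fb_-]$.
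\end{lem}

\begin{proof}
Write $\nabla P_l(\chi+se)=\sum_{j<d_l}w_{l,j}s^j$. Then $w_{l,j}\in\fm_j$, and the vectors $w_{l,d_l-1}=\nabla P_l(e)$ form a basis of $\fm^e$. Let $E=\bigoplus E_j$ be the span of all $w_{l,j}$. We first show that
\begin{equation}\label{span}
E+(\fb\cap\fk)=\fb.
\end{equation}
Let $\fu=\fb\cap\fk^\perp$, on which $\ad\chi$ is invertible. By the implicit function theorem, for small $s$ the element $\chi+se$ is conjugate to $\chi+se_\fk$ by an element of $\exp\fu$ which tends to $1$ as $s\to0$. For $s\ne0$ these elements are regular, so the centralizer of $\chi+se$ lies in $E$. In the limit we get $\fk^{e_\fk}\subset E$. Also $\nabla P_l(\chi+se)$ commutes with $\chi+se$, so $[e,E_j]=[\chi,E_{j+1}]\subset\fu$.

We prove $E_j+\fk_j=\fm_j$ by induction on $j$, the case $j=0$ being trivial. The map $\ad e:\fm_j\to\fm_{j+1}$ is onto. So any $u\in\fu_{j+1}$ has the form $[e,w+k]$ with $w\in E_j$ and $k\in\fk_j$. Projecting to $\fk$ gives $[e_\fk,k]=0$, so $k\in E_j$. Thus $\fu_{j+1}=[e,E_j]=[\chi,E_{j+1}]$. This means that $E_{j+1}+\fk_{j+1}=\fm_{j+1}$, and \eqref{span} is proved.

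Apply the same argument to $(\fk,\eta)$ in place of $(\fm,\chi)$. It shows that the differentials of $A_\eta$ at $e_\fk$ span $\fb\cap\fk$. A graded subalgebra of a positively graded polynomial ring is the whole ring if its differentials at the origin span the cotangent space. This gives the last assertion.

For the first assertion, consider a tangent vector to $\Sigma$ at $se$ of weight $r$,
$$v=sb+\sum_{j=0}^{r-2}s^{r-j}y_j,\qquad b\in\fm_{1-r},\quad y_j\in\fm^{e^-}_{-j}.$$
Suppose that it is killed by the differentials of $\mathcal G_\chi A_\eta$. We must show that $v=0$. We have $b\perp\fb\cap\fk$, and
$$(w_{l,r-1},b)+\sum_j(w_{l,j},y_j)=0\qquad\text{for all }l.$$
If some $y_j\ne0$, take the least such $j$. The equations with $d_l-1=j$ say that $y_j\perp\fm^e_j$, a contradiction. So all $y_j$ vanish and $b\perp E$. By \eqref{span}, $b=0$.
\end{proof}

\subsection{From the Lie algebra to the group}\label{chi}
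For $C\in\oT$ close to $X$, define $\chi=\chi(C)\in\fh\cap[\fm,\fm]$ by
$$\alpha(\chi)=\log e^\alpha(C)\qquad(\alpha\in\Phi_X).$$
The map $\chi$ is a holomorphic submersion with $\chi(X)=0$, and $\fz_C$ is the centralizer of $\chi(C)$ in $\fm$. Consider the map
$$j_C:s\fm[[s]]\to G_1[[s]],\qquad x(s)\mapsto e^{-\chi}e^{\chi+x(s)}.$$
It commutes with $T$ and with dilations of $s$, and it depends holomorphically on $C$.

\begin{lem}\label{pullback}
For $C$ close to $X$ we have $j_C^*\bar B(C)=\mathcal G_{\chi(C)}$, and $j_C^*$ is the identity on $S(\fz_C)$.
\end{lem}

\begin{proof}
All $e^\alpha$ with $\alpha\in\Phi_X$ are equal to $1$ at $Ce^{-\chi}$. So the operators $C_ie^{-\chi}$ commute with $\fm$. Hence for small $y\in\fm$ we have $\sigma_{C_i}(e^{-\chi}e^y)=F_i(C,P(y))$ with holomorphic $F_i$. By Lemma \ref{coord}, the Jacobian of $F$ with respect to $P$ is invertible near $(X,0)$. Substituting $y=\chi+x(s)$ gives the first assertion. The coefficient of $s$ in $\log j_C(x)$ is $\frac{1-e^{-\ad\chi}}{\ad\chi}x_1$. It has the same projection to $\fz_C$ as $x_1$, which gives the second assertion.
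\end{proof}

\section{The wonderful model and limit subalgebras}

\subsection{The wonderful model}
A \emph{layer} is a connected component of an intersection of hypersurfaces $e^\alpha=1$ in $T$. Call a layer \emph{indecomposable} if the roots which are trivial on it form an irreducible root system. The model $\pi:\cM\to\oT$ is the blow-up of the product of the ideals of the closures of all indecomposable layers. Equivalently, one blows up these closures in order of increasing dimension \cite{dcg,li}. This is the variety $X_\Phi$ of \cite{ir4}.

Near $X\in\oT$ the arrangement is the pull-back under $\chi$ of the arrangement of root hyperplanes of $\Phi_X$. So the results of \cite{dcp,dcp2}, recalled in \cite[Section 3]{ir4}, give the following.
\begin{enumerate}
\item[(M1)] $\cM$ is smooth, and $\pi$ is an isomorphism over $\oT^{reg}$. Over a neighborhood of $X$, the complement of $\oT^{reg}$ is a union of divisors $D_\Psi$ indexed by the irreducible parabolic subsystems $\Psi\subset\Phi_X$. The points $q$ with $\Phi_{\pi(q)}=\Psi$ are dense in $D_\Psi$.
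\item[(M2)] For $p\in\pi^{-1}(X)$, the subsystems $\Psi$ with $p\in D_\Psi$ form a nested set. In particular they are all standard with respect to some base of $\Phi_X$.
\item[(M3)] $\pi^{-1}(X)$ is the product of the projective De Concini--Procesi models of the components of $\Phi_X$. The points $p_\eta=\lim_{\varepsilon\to0}Xe^{\varepsilon\eta}$, with $\eta$ regular in $\fm$, form a dense open subset of it.
\end{enumerate}
By Baire's theorem, the points $p_\eta$ with generic $\eta$ are dense in $\pi^{-1}(X)$ in the analytic topology. The limit shift of argument subalgebra $\cA_p\subset U(\fm)$ is the limit of $\cA_\eta$ as $p_\eta\to p$, taken in each filtered component. Its existence is known \cite{sh,hkrw}, and it also follows from the proof of Theorem \ref{product}.

\begin{thm}\label{extension}
The map $T^{reg}\to Z_r(T)$ extends to a morphism $\phi_r:\cM\to Z_r(T)$ for every $r$. For $p\in\cM$ the resulting limit subalgebra satisfies $B^{(r)}(p)=B(p)\cap Y^{(r)}$. Both $B(p)$ and $\gr B(p)$ are polynomial algebras with $n$ generators in each positive degree.
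\end{thm}

\begin{proof}
Fix $p$ and put $X=\pi(p)$. Choose $\Pi$ as in (M2) and form the slice $\Sigma$. Let $\cU$ be an analytic neighborhood of $p$ which meets only those $D_\Psi$ that contain $p$, and over which Lemma \ref{pullback} holds.

Lift the spaces $\fg[k]$ to $Y^{(k+1)}$ in a $T$-equivariant way, with $\fg[0]$ lifted to $\fg$. Symmetrization gives a $T$-equivariant filtered linear isomorphism $Y\simeq\cO$. It induces the identity on $\gr Y$ and takes $U(\fm)$ to $S(\fm)$. For $q\in\cU$, compose it with $j_{\pi(q)}^*$ and with restriction to $\Sigma$. We get a filtered linear map
$$\res_q:Y^T\to\bc[\Sigma],$$
holomorphic in $q$, whose associated graded map is an algebra homomorphism.

Call $q\in\cU$ \emph{good} if, for $C=\pi(q)$, the subsystem $\Phi_C\subset\Phi_X$ is standard and $q=\lim Ce^{\varepsilon\eta}$ with $\eta$ generic for $C$. All points over $\oT^{reg}$ are good. By (M1)--(M3), good points are dense in each $D_\Psi\cap\cU$ and in $\pi^{-1}(X)\cap\cU$.

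Fix $r$. Since $\cM$ is smooth and $Z_r(T)$ is projective, the rational map $\phi_r$ is defined on an open set $\cU'\subset\cU$ whose complement has codimension at least two. Over $\cU'$ we have a map of holomorphic vector bundles of equal rank,
\begin{equation}\label{resmap}
\res_q:B^{(r)}(q)\to\bc[\Sigma]_{\le r}.
\end{equation}
At a good point of $\cU'$ we have $B^{(r)}(q)=B(C)\cA_\eta\cap Y^{(r)}$, by Proposition \ref{first} applied to $C$. The algebra $\gr(B(C)\cA_\eta)$ contains $\bar B(C)A_\eta$, which maps onto $\bc[\Sigma]$ by Lemmas \ref{slice} and \ref{pullback}. So \eqref{resmap} is an isomorphism at good points.

The zero set of the determinant of \eqref{resmap} thus lies in the union of the $D_\Psi$. If it were nonempty, it would have pure codimension one. It would then contain an open subset of some $D_\Psi$, and hence a good point. Therefore \eqref{resmap} is invertible on all of $\cU'$.

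By Hartogs' theorem the inverse $\iota_q:\bc[\Sigma]_{\le r}\to(Y^{(r)})^T$ extends holomorphically to $\cU$. The identity $\res_q\circ\iota_q=\mathrm{id}$ persists, so $\iota_q$ is injective for all $q\in\cU$. The maps $\iota_q$ for different $r$ agree by continuity. Their images extend $\phi_r$ holomorphically to $\cU$, and a rational map which extends holomorphically is regular.

We have obtained a filtered bijection $\res_p:B(p)\to\bc[\Sigma]$ which takes $B^{(r)}(p)$ onto $\bc[\Sigma]_{\le r}$. Hence $B^{(r)}(p)=B(p)\cap Y^{(r)}$, and $\gr B(p)\simeq\bc[\Sigma]$ as graded algebras. Lifts of free generators of $\gr B(p)$ freely generate $B(p)$.
\end{proof}

\begin{thm}\label{product}
For $p\in\pi^{-1}(X)$ we have $B(p)=B(X)\otimes_{ZU(\fm)}\cA_p$. This subalgebra is maximal commutative in $Y$.
\end{thm}

\begin{proof}
We keep the notation of the previous proof. Let $q=p_\eta\in\pi^{-1}(X)\cap\cU$ be good. Then $\cA_\eta\subset B(q)$. The map $\res_q$ takes $\cA_\eta$ into $\bc[e+\fb_-]$, and onto it by Lemma \ref{slice}. So $\cA_\eta=\iota_q(\bc[e+\fb_-])$. Letting $q$ tend to $p$, we see that $\cA_p$ exists and equals $\iota_p(\bc[e+\fb_-])\subset B(p)$. Moreover, restriction gives an isomorphism
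\begin{equation}\label{retract}
\gr\cA_p\simeq\bc[e+\fb_-].
\end{equation}
In particular $\cA_p$ has the same Poincar\'e series as $\cA_\eta$. So the subalgebra $\cA_p\otimes B'(X)\subset B(p)$ has the series \eqref{series} and coincides with $B(p)$. Since $\cA_p\supset ZU(\fm)$, the product formula follows from Theorem \ref{centralizer}.

By the same theorem, the centralizer of $B(p)$ is the tensor product of $B'(X)$ with the centralizer of $\cA_p$ in $U(\fm)$. It remains to see that $\gr\cA_p$ is its own Poisson centralizer in $S(\fm)$. We repeat Tarasov's argument \cite{ta}. Let $F$ commute with $\gr\cA_p$. By \eqref{retract} we may assume that $F$ vanishes on $e+\fb_-$. A Poisson commutative subalgebra of $S(\fm)$ has transcendence degree at most $\dim\fb$, so $F$ is algebraic over $\gr\cA_p$. If $F\ne0$, there is a relation $a_0+a_1F+\dots+a_kF^k=0$ with $a_i\in\gr\cA_p$ and $a_0\ne0$. Then $a_0$ vanishes on $e+\fb_-$, contrary to \eqref{retract}.
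\end{proof}

\subsection{The inverse morphism}
We combine the morphism $Z_r(T)\to\oT$ given by Theorem \ref{morphism} with the quadratic part of the family. The latter is used in the spirit of Aguirre, Felder and Veselov \cite{afv}.

\begin{thm}\label{iso}
For $r\ge r_0$ the morphism $\phi_r:\cM\to Z_r(T)$ is an isomorphism.
\end{thm}

\begin{proof}
It suffices to lift $Z_r(T)\to\oT$ to a morphism into $\cM$, since such a lift is inverse to $\phi_r$ on $T^{reg}$. Let $z\in Z_r(T)$ lie over $X$, and let $\cR\subset\bc(T)$ be its local ring. By the universal property of the blow-up, we need to show that the ideal $(\theta_\alpha)_{\alpha\in\Psi}$ of $\cR$ is principal for every irreducible parabolic subsystem $\Psi\subset\Phi_X$.

For $\alpha\in\Phi_X$ the function $\theta_\alpha$ equals $\alpha(\chi)$ times an analytic unit at $X$. So if $\alpha$ lies in the linear span of some roots $\beta\in\Phi_X$, then $\theta_\alpha$ lies in the ideal generated by these $\theta_\beta$ in the local ring of $\oT$ at $X$.

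Choose a valuation $v$ of $\bc(T)$ whose ring dominates $\cR$. By the last remark, the sets $\{\alpha\in\Phi_X\mid v(\theta_\alpha)\ge c\}$ form a chain of parabolic subsystems. Choose a base $\Pi$ of $\Phi_X$ for which they are all standard. Then $v(\theta_\beta)\ge v(\theta_\alpha)$ whenever $\beta\in\Pi$ lies in the support of $\alpha$.

By \ref{quadratic}, the $n$-plane spanned by the $q_h$ extends to a morphism from $Z_r(T)$ to the Grassmannian of $\cO_2^T/S^2\fh$. Let $h_\beta\in\fh\cap[\fm,\fm]$ be the basis dual to $\Pi$, and let $h_j'$ be a basis of the center of $\fm$. The space $\cO_2^T/S^2\fh$ has the basis $h_\beta[1]$, $h_j'[1]$, $\kappa_\alpha$. Our plane has the basis $\theta_\beta q_{h_\beta}$, $q_{h_j'}$. All coordinates of these vectors have nonnegative valuation. Their coordinates at $\kappa_\beta$, $\beta\in\Pi$, and at $h_j'[1]$ form the identity matrix. So $z$ maps to the corresponding affine chart of the Grassmannian, and all the coordinates lie in $\cR$.

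In particular $\theta_\beta/\theta_\alpha\in\cR$ for $\beta\in\supp\alpha$. Hence
$$\theta_\alpha\cR=\sum_{\beta\in\supp\alpha}\theta_\beta\cR\qquad\text{for all }\alpha\in\Phi_X.$$
The union $J\subset\Pi$ of the supports of the roots in $\Psi$ is connected, because $\Psi$ is irreducible. So $\gamma=\sum_{\beta\in J}\beta$ is a root, and $(\theta_\alpha)_{\alpha\in\Psi}=\sum_{\beta\in J}\theta_\beta\cR=\theta_\gamma\cR$.
\end{proof}

Theorem A follows from Theorems \ref{extension}, \ref{product} and \ref{iso}. For its last assertion, note that the algebra $B(p)$ determines the spaces $B^{(r)}(p)=B(p)\cap Y^{(r)}$, and hence $p$.

\section{The case $\fg=\fsl_N$}

We prove Theorem C by finding infinitely many components in the fixed locus of a two-dimensional torus on $Z$. The mechanism resembles the one behind subalgebras without a finite basis of initial terms \cite{rs}.

\subsection{An algebra of functions on $4\times4$ matrices}
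Divide $4\times4$ matrices into $2\times2$ blocks. Let $\cL\subset\Mat_4$ be the $14$-dimensional space of matrices with traceless diagonal blocks. Let $R\subset\bc[\Mat_4]$ be generated by the functions $y\mapsto\tr\Lambda^k(Ly)$ with $L\in\cL$ and $1\le k\le4$. Denote by $\varrho$ the reflection $A\mapsto A-(\tr A)\cdot1$ of $\Mat_2$.

\begin{lem}\label{R}
A polynomial $f$ lies in $R$ if and only if the functions $f(\diag(A,0))$ and $f(\diag(0,A))$ of $A\in\Mat_2$ are both $\varrho$-invariant.
\end{lem}

\begin{proof}
Let $R'$ be the algebra defined by this condition. On a diagonal block, a generator of $R$ becomes either $\tr(L'A)$ with $\tr L'=0$ or a multiple of $\det A$. So $R\subset R'$.

As coordinates we take the $y_{ij}$ with $i\ne j$, together with
$$a=y_{11}+y_{22},\quad b=y_{11}-y_{22},\quad a'=y_{33}+y_{44},\quad b'=y_{33}-y_{44}.$$
Then $R'$ is spanned by all monomials with two kinds of exceptions: monomials in $a,b,y_{12},y_{21}$ of odd degree in $a$, and monomials in $a',b',y_{34},y_{43}$ of odd degree in $a'$. So $R'$ is generated by
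$$y_{ij}\ (i\ne j),\quad b,\quad a^2,\quad aa',\quad ab',\quad ay_{jk}\ (j\ne k,\ \{j,k\}\ne\{1,2\}),\quad a^2a',$$
and by the elements obtained from these by exchanging the two blocks. The linear ones clearly lie in $R$.

For $k\ge2$ every $k\times k$ minor has a monomial without diagonal entries, and different minors have no monomial in common. So the minors are linearly independent on $\cL$. Equivalently, the operators $\Lambda^kL$ span $\End\Lambda^k\bc^4$. Hence $R$ contains all minors of $y$ of size at least two.

The $2\times2$ minors give $y_{ii}y_{jj}\in R$ and $y_{ii}y_{jk}\in R$ for distinct $i,j,k$. This yields all the quadratic generators. The principal $3\times3$ minors then give $y_{11}y_{22}y_{jj}\in R$ for $j=3,4$. So $(a^2-b^2)a'\in R$, and therefore $a^2a'\in R$.
\end{proof}

Let $\zeta$ be a primitive $m$-th root of unity, $m\ge3$, and put $D=\diag(\zeta,1)$. Define a surjective linear map $\varphi_m:\Mat_4\to\Mat_2$ in block form by
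$$\varphi_m(y)=\begin{pmatrix}1&D\end{pmatrix}y\begin{pmatrix}1\\1\end{pmatrix}.$$

\begin{lem}\label{dihedral}
The algebra $R\cap\varphi_m^*\bc[\Mat_2]$ has the Poincar\'e series
$$(1-q)^{-2}(1-q^2)^{-1}(1-q^m)^{-1}.$$
\end{lem}

\begin{proof}
By Lemma \ref{R}, $\varphi_m^*f\in R$ if and only if $f$ is invariant under $\varrho$ and under $A\mapsto D\varrho(D^{-1}A)$. Both reflections fix the off-diagonal entries. They send the diagonal $(x,x')$ to $(-x',-x)$ and to $(-\zeta x',-\zeta^{-1}x)$, respectively. So they generate a dihedral group of order $2m$, whose basic invariants on the diagonal have degrees $2$ and $m$.
\end{proof}

\subsection{Realization by a Bethe subalgebra}
Let $\fg=\fsl_N$ with $N\ge518$. Let $\fa\simeq\Mat_4$ be the space of matrices supported in the upper right $4\times4$ corner. The map $y\mapsto1+sy$ embeds $\fa$ in $G_1[[s]]$.

\begin{lem}\label{realize}
There is $C\in G^{reg}$ such that the restriction of $\bar B(C)$ to $\fa$ is $R$.
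\end{lem}

\begin{proof}
Since $\dim\End\Lambda^k\bc^4\le36$, we can choose $L_1,\dots,L_{36}\in\cL$ such that, for every $k$, the $\Lambda^kL_i$ span the same space as all $\Lambda^kL$ with $L\in\cL$. Fix pairwise distinct nonzero numbers $u_1,\dots,u_{36},c_1,\dots,c_N$. We claim that there are $A_1,\dots,A_N\in\cL$ of rank at most one such that
$$F(w)=\sum_{j=1}^N\frac{c_j}{w-c_j}A_j\qquad\text{satisfies}\qquad F(0)=0,\quad F(u_i)=L_i.$$
Indeed, $\cL$ has a basis of $14$ matrices of rank one. Allot $37$ indices $j$ to each basis vector, which is possible since $14\cdot37=518$. Take the corresponding $A_j$ proportional to that vector, and set the remaining $A_j$ to zero. The conditions become $14$ linear systems with invertible Cauchy matrices, which proves the claim.

Write $A_j=v_jv_j'$, a column times a row. Let $V$ be the $4\times N$ matrix with columns $v_j$, let $V'$ be the $N\times4$ matrix with rows $v_j'$, and let $C=\diag(c_1,\dots,c_N)$. Then
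$$F(w)=V(w-C)^{-1}CV',\qquad VV'=-F(0)=0.$$
Some $L_i$ is invertible, so $V$ and $V'$ have rank four. After a change of basis in $\bc^N$, the map $V'$ is the inclusion of the first four coordinates and $V$ is the projection to the last four. Then $\fa=\{V'yV\mid y\in\Mat_4\}$.

For $\fsl_N$ we have $V_i=\Lambda^i\bc^N$, so $\bar B(C)$ is generated by the coefficients of $\det(w-Cg(s))$. On $\fa$ this determinant equals
$$\det(w-C)\det(1-sF(w)y).$$
So the restriction is generated by the functions $\tr\Lambda^k(F(w)y)$. By the choice of the $L_i$, it equals $R$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The group $G$ acts on $Z$. Let $\lambda$ be the diagonal cocharacter with blocks of sizes $4,N-8,4$ for which the weights on $\fg$ are $0,\pm1,\pm2$ and the coordinate functions $y_{ij}$ of $\fa$ have weight $2$. A monomial of degree at most $r$ in $\cO$ has at most $r$ factors. So the largest weight of $\lambda$ on $Y^{(r)}$ is $2r$, and its weight space is identified with $\bc[\fa]_r$. The projection to this weight space takes an element to the restriction to $\fa$ of its image in $\cO_r$.

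For a cocharacter $\lambda'$ and a subspace $E$, the limit of $\lambda'(a)E$ as $a\to\infty$ is spanned by the highest weight components of the vectors of $E$. Take $C$ from Lemma \ref{realize} and put $z=\lim_{a\to\infty}\lambda(a)\cdot C\in Z$. Then $z$ is fixed by $\lambda$, and the part of weight $2r$ of $B^{(r)}(z)$ is $R_r$.

The subgroup $GL_4\times GL_4$ of the two outer blocks commutes with $\lambda$ and acts on $\fa$ by left and right multiplications. It contains an element $g_m$ which takes $\varphi_m^*\bc[\Mat_2]$ to $\bc[y_{11},y_{12},y_{21},y_{22}]$. It also has a diagonal cocharacter $\mu$, independent of $m$, with weight $0$ on these four coordinates and positive weights on the other $y_{ij}$. Put
$$z_m=\lim_{a\to\infty}\mu(a)g_m\cdot z\in Z.$$
This point is fixed by $\lambda$ and $\mu$. The part of $B^{(r)}(z_m)$ of weight $(2r,0)$ is $g_m(R_r\cap\varphi_m^*\bc[\Mat_2])$. By Lemma \ref{dihedral}, the sequence of dimensions of these parts determines $m$.

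The common fixed locus of $\lambda$ and $\mu$ is closed in $Z$. The dimension of each weight space of each $B^{(r)}$ is locally constant on it. So the points $z_m$, $m\ge3$, lie in pairwise different connected components of this locus. A closed subset of a Noetherian space has finitely many connected components, so $Z$ is not Noetherian.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afv} L. Aguirre, G. Felder, A. Veselov, \emph{Gaudin subalgebras and wonderful models}, Selecta Math. 22 (2016).

\bibitem{chi} J. Chi, \emph{Geometry of Kottwitz--Viehmann varieties}, arXiv:1805.08770.

\bibitem{dcg} C. De Concini, G. Gaiffi, \emph{Projective wonderful models for toric arrangements}, Adv. Math. 327 (2018).

\bibitem{dcp} C. De Concini, C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem{dcp2} C. De Concini, C. Procesi, \emph{Hyperplane arrangements and holonomy equations}, Selecta Math. 1 (1995).

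\bibitem{ej} S. Evens, B. Jones, \emph{On the wonderful compactification}, arXiv:0801.0456.

\bibitem{el} S. Evens, J.-H. Lu, \emph{On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem{fft} B. Feigin, E. Frenkel, V. Toledano Laredo, \emph{Gaudin models with irregular singularities}, Adv. Math. 223 (2010).

\bibitem{hkrw} I. Halacheva, J. Kamnitzer, L. Rybnikov, A. Weekes, \emph{Crystals and monodromy of Bethe vectors}, Duke Math. J. 169 (2020), arXiv:1708.05105.

\bibitem{il} A. Ilin, \emph{The maximality of certain commutative subalgebras in Yangians}, Funct. Anal. Appl. 53 (2019).

\bibitem{ir1} A. Ilin, L. Rybnikov, \emph{Degeneration of Bethe subalgebras in the Yangian of $\mathfrak{gl}_n$}, Lett. Math. Phys. 108 (2018), arXiv:1703.04147.

\bibitem{ir2} A. Ilin, L. Rybnikov, \emph{Bethe subalgebras in Yangians and the wonderful compactification}, Comm. Math. Phys. 372 (2019), arXiv:1810.07308.

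\bibitem{ir3} A. Ilin, L. Rybnikov, \emph{On classical limits of Bethe subalgebras in Yangians}, Transform. Groups 26 (2021), arXiv:2009.06934.

\bibitem{ir4} A. Ilin, L. Rybnikov, \emph{Bethe subspaces and wonderful models for toric arrangements}, arXiv:2512.23478.

\bibitem{k1} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem{k2} B. Kostant, \emph{Fomenko--Mischenko theory, Hessenberg varieties, and polarizations}, Lett. Math. Phys. 90 (2009).

\bibitem{li} L. Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. 58 (2009).

\bibitem{pe} J. Peters, \emph{Compactifying the parameter space for the quantum multiplication for hypertoric varieties}, arXiv:2510.15687.

\bibitem{rs} L. Robbiano, M. Sweedler, \emph{Subalgebra bases}, Lecture Notes in Math. 1430, Springer, 1990.

\bibitem{r1} L. Rybnikov, \emph{Centralizers of certain quadratic elements in Poisson--Lie algebras and argument shift method}, Russian Math. Surveys 60 (2005), arXiv:math/0608586.

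\bibitem{r2} L. Rybnikov, \emph{Argument shift method and Gaudin model}, Funct. Anal. Appl. 40 (2006), arXiv:math/0606380.

\bibitem{r3} L. Rybnikov, \emph{Uniqueness of higher Gaudin Hamiltonians}, Rep. Math. Phys. 61 (2008).

\bibitem{sh} V. Shuvalov, \emph{On limits of Mishchenko--Fomenko subalgebras in Poisson algebras of semisimple Lie algebras}, Funct. Anal. Appl. 36 (2002).

\bibitem{st} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem{ta} A. Tarasov, \emph{The maximality of certain commutative subalgebras in the Poisson algebra of a semisimple Lie algebra}, Russian Math. Surveys 57 (2002).

\end{thebibliography}

\end{document}
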